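\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Matrix Discrepancy from Two Trace Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the moderate-rank Matrix Spencer theorem of Hopkins, Raghavendra, and Shetty: symmetric matrices $A_1,\ldots,A_n$ with $\|A_i\|\le 1$ and $\|A_i\|_F\le n^{1/4}$ have a signed sum of spectral norm $O(\sqrt n)$. We also recover their general partial coloring bound. The colorings are found by deterministic local search in polynomial time.

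The proof follows two trace moments of the signed sum. A low moment keeps the number of large eigenvalues below $\sqrt n/2$. This leaves room to move without touching the block that they span. Along such moves a high moment, which controls the spectral norm, grows slowly. The analysis consists of a binomial expansion, a geometric series, and a dimension count.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about balancing matrices with signs. The model for the problem is Spencer's theorem on vectors. Given $v_1,\ldots,v_n\in[-1,1]^d$, one looks for $x\in\{\pm1\}^n$ that makes the \emph{discrepancy} $\|\sum_i x_iv_i\|_\infty$ small. Random signs achieve $O(\sqrt{n\log 2d})$, and well-chosen signs do better.

\begin{theorem}[\cite{Spe85}]\label{thm:spencer}
Any $v_1,\ldots,v_n\in[-1,1]^d$ have a signing of discrepancy $O(\sqrt{n\log(2+d/n)})$.
\end{theorem}

\paragraph{Matrix Discrepancy.}
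The Matrix Spencer conjecture \cite{Zou12,Mek14} asked for the same bound on $\|\sum_i x_iA_i\|$, where the $A_i$ are symmetric $d\times d$ matrices of spectral norm at most $1$. Hopkins, Raghavendra, and Shetty \cite{HRS22} proved it under the extra hypothesis $\|A_i\|_F\le n^{1/4}$. Their argument passes through convex duality, lower bounds for quantum random access codes, purification, and Gaussian sketching.

The conjecture has since been settled \cite{AS26,Kat26}. The simplest proofs we know, and so the simplest existing routes to the moderate-rank theorem, are those in \cite{BK26,Ban26}. We show that the theorem of \cite{HRS22} needs much less than either.

\subsection{Results}

\begin{theorem}[Moderate-Rank Matrix Spencer]\label{thm:main}
Let $A_1,\ldots,A_n\in\R^{d\times d}$ be symmetric, with $\|A_i\|\le1$ and $\|A_i\|_F^2\le f$. A deterministic polynomial-time algorithm finds $x\in\{\pm1\}^n$ with
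\[
\Big\|\sum_{i\le n}x_iA_i\Big\|\le O\Big(\sqrt{n\log\big(2+f/\sqrt n\big)}\Big).
\]
\end{theorem}

The case $f=\sqrt n$ gives discrepancy $O(\sqrt n)$ in every dimension, and hence \cite[Theorem~1.3]{HRS22}. The case $f=\sqrt d$ gives \cite[Theorem~3.5]{HRS22}. Those results rest on a partial coloring theorem for arbitrary symmetric matrices \cite[Theorem~3.1]{HRS22}, whose bound depends on the norm and the trace of $\sum_iA_i^2$. We prove it as Theorem~\ref{thm:partial}, with a deterministic algorithm in place of a randomized one.\footnote{As usual, the logarithmic factors in \cite{HRS22} are read as being at least a positive constant. Nonsymmetric matrices are covered by symmetric dilation, which preserves spectral norms and doubles $f$.}

The proof is contained in Sections~\ref{sec:prelim}--\ref{sec:lemma} and uses no outside results. It does not give the unrestricted conjecture, and we do not address the communication lower bounds of \cite{HRS22}.

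\subsection{Techniques}

We move a fractional coloring through the cube $[-1,1]^n$ in small steps. Let $X$ be the current weighted sum, and let a step change it by $\pm B$.

\paragraph{Where the Logarithm Comes From.}
The spectral norm is well approximated by $(\Tr X^q)^{1/q}$ when $q$ is about $\log d$. In an eigenbasis of $X$, the second-order change of $\Tr X^q$ weights the entry $B_{ij}^2$ by
\[
\lambda_i^{q-2}+\lambda_i^{q-3}\lambda_j+\cdots+\lambda_j^{q-2}.
\]
Bounding each term by the largest one loses a factor $q$. This is the logarithm in the bound for random signs. But if $|\lambda_j|\le|\lambda_i|/2$, the sum is geometric and the loss is only a factor $2$. Pairs of small eigenvalues contribute almost nothing. So the logarithm is caused entirely by the entries of $B$ that join two \emph{large} eigenvalues.

\paragraph{Freezing the Large Block.}
If $X$ has fewer than $\sqrt n/2$ large eigenvalues, there are fewer than $n/4$ such entries. We have more than $n/2$ free coordinates, so we can simply set these entries to zero.

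\paragraph{Keeping the Block Small.}
By Markov's inequality, a bound on a low moment $\Tr X^p$ limits the number of large eigenvalues. For this moment we can afford to lose the factor $p$. Indeed, $p=2$ suffices in a first round with $\|A_i\|_F\le n^{1/4}$ and $\|\sum_i A_i^2\|$ of order $n$. Our potential has one term for each moment, and a single lemma handles both.

\subsection{Related Work}

\paragraph{Discrepancy walks.}
Partial coloring was made algorithmic by Bansal \cite{Ban10} and by Lovett and Meka \cite{LM15}. The closest antecedent of our argument is the deterministic walk of Levy, Ramadas, and Rothvoss \cite{LRR17}. For block-diagonal matrices, they freeze the heaviest diagonal blocks and find a good direction by a trace bound. We take both ideas from them. Our frozen block is instead a corner of the moving eigenbasis of $X$, and the geometric series controls its interaction with the rest of the matrix. For vectors, Larsen \cite{Lar19} controls an $\ell_2$ norm while freezing the worst rows, which is analogous to our case $p=2$. Other walks guided by smooth potentials appear in \cite{PV23,LWZ25}.

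The second-order estimate that loses the full exponent is the standard step in moment proofs of the matrix Khintchine inequality; see \cite{Tro16}. Comparing the number of entries of a block with the number of available variables is also the idea behind the Barvinok--Pataki rank bound \cite{Bar95,Pat98}, through which $\sqrt n$ enters \cite{HRS22}.

\paragraph{Matrix Spencer.}
Concurrently with \cite{HRS22}, Dadush, Jiang, and Reis \cite{DJR22} obtained closely related bounds by mirror descent. Bansal, Jiang, and Meka \cite{BJM23} reached rank $n/\log^3n$ using the concentration inequalities of \cite{BBvH23}. Akbas and Sra \cite{AS26} resolved the square case, and Bansal and Kook \cite{BK26} shortened their proof using a matrix Brascamp--Lieb inequality. Kathuria \cite{Kat26} obtained the full rectangular bound with a potential from free probability.

Bansal \cite{Ban26} presents an elementary walk for the full conjecture, which he credits to the AI system Astra~6.3. Besides the coloring, that walk maintains a budget matrix and a shrinking subspace of directions. It keeps two matrices positive definite, one of them built from the inverse of the other, and it has a separate rule and analysis for discarding directions. These devices give a stronger theorem than ours. Here the only state is the coloring, the potential is an explicit function of two trace moments, and there is only one kind of move.

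\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The logarithm $\log$ has base $2$, and $\ln$ is natural.

Given symmetric $A_1,\ldots,A_n$, put $A(h)=\sum_ih_iA_i$ and $V=\sum_iA_i^2$. If $h_1,\ldots,h_\ell\in\R^n$ are orthonormal, then
\begin{equation}\label{eq:bessel}
\sum_{j\le\ell}A(h_j)^2\preceq V .
\end{equation}
Indeed, equality holds for a full orthonormal basis, and each summand is positive semidefinite.

For a function $\phi$ on symmetric matrices, its \emph{second difference} in direction $B$ is
\[
\Delta_B\,\phi(X)=\tfrac12\big(\phi(X+B)+\phi(X-B)\big)-\phi(X).
\]
Running times count operations on real numbers, with eigendecomposition as a polynomial-time primitive, as in \cite{LRR17,Kat26}. Appendix~\ref{app} comments on finite precision.

\section{Proof of Main Theorem}\label{sec:main}

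We first prove the partial coloring theorem, and then iterate it in Section~\ref{sec:full}.

\begin{theorem}[Main Partial Coloring Theorem]\label{thm:partial}
Let $A_1,\ldots,A_n\in\R^{d\times d}$ be symmetric and not all zero. Put $V=\sum_iA_i^2$ and $r=\Tr V/\|V\|$. Given $x^0\in[-1,1]^n$, a deterministic polynomial-time algorithm finds $x\in[-1,1]^n$ with at least $n/2$ coordinates in $\{\pm1\}$ and
\[
\|A(x-x^0)\|\le 350\sqrt{\|V\|\,\log\big(2+r/\sqrt n\big)} .
\]
\end{theorem}

For an even integer $m\ge2$ and a number $a\ge1$, define the nonnegative function
\[
\phi_{m,a}(X)=\frac1m\ln\Big(1+\frac{\Tr X^m}{a}\Big).
\]
Our only tool is the following estimate, proved in Section~\ref{sec:lemma}.

\begin{lemma}[Second Difference]\label{lem:second}
Let $X,B$ be symmetric with $m\|B\|_F\le1$. Then
\begin{equation}\label{eq:second}
\Delta_B\,\phi_{m,a}(X)\le 4L\,\frac{\Tr(X^mB^2)}{a+\Tr X^m}+\frac{2m}{a\,2^m}\Tr B^2+m^3\|B\|_F^4
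\end{equation}
holds with $L=m$. It holds with $L=2$ if $PBP=0$, where $P$ projects onto the span of the eigenvectors of $X$ whose eigenvalues satisfy $|\lambda|>1/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $k=\lceil\sqrt n/2\rceil$. Let $p$ and $q$ be the least positive even integers with
\[
2^p\ge r/k\qquad\text{and}\qquad 2^q\ge qr,
\]
and put $\delta=1/(q^2rn)$. As $1\le r\le d$, we have $p\le q=O(\log 2d)$. By minimality, either $p=2$ or $2^p<8r/\sqrt n$, so $p\le3\log(2+r/\sqrt n)$. Rescale the matrices so that $\|V\|=10^{-4}/p$, which does not change $r$. It now suffices to achieve $\|A(x-x^0)\|\le2=200\sqrt{p\|V\|}$.

\medskip\noindent\textbf{The potential.}
For $x\in[-1,1]^n$, write $X=A(x-x^0)$ and
\[
F(x)=\phi_{p,k}(8X)+\phi_{q,1}(X)-\frac{\|x\|_2^2}{2n}.
\]
Then $F(x^0)\le0$, and $F\ge-1/2$ on the cube. Whenever $F(x)\le0$, each of the first two terms is at most $1/2$. Since $\sqrt e<2$, this gives
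\begin{equation}\label{eq:invariant}
\Tr(4X)^p<k\qquad\text{and}\qquad\|X\|\le\sqrt e .
\end{equation}

\medskip\noindent\textbf{One step.}
Call coordinate $i$ \emph{live} if $|x_i|\le1-\delta$. Suppose that $F(x)\le0$ and that more than $n/2$ coordinates are live. We find a point of the cube at which $F$ is smaller by at least $\delta^2/(4n)$.

Let $P$ be the projector of Lemma~\ref{lem:second} for $X$. By \eqref{eq:invariant}, $\rank P\le k-1<\sqrt n/2$. So the condition $PA(h)P=0$ amounts to fewer than $n/4$ linear equations in $h$. Take an orthonormal basis $h_1,\ldots,h_\ell$ of the solutions supported on live coordinates. Then $\ell>n/4$, and all the points $x\pm\delta h_j$ lie in the cube. With $B_j=\delta A(h_j)$,
\begin{equation}\label{eq:step}
\frac{F(x+\delta h_j)+F(x-\delta h_j)}2-F(x)
=\Delta_{8B_j}\phi_{p,k}(8X)+\Delta_{B_j}\phi_{q,1}(X)-\frac{\delta^2}{2n}.
\end{equation}

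Apply Lemma~\ref{lem:second} to the first term with $L=p$. Since $PB_jP=0$, we may apply it to the second with $L=2$. The size hypothesis holds in both cases, because \eqref{eq:bessel} gives $\|8B_j\|_F\le8\delta\sqrt{\Tr V}\le\delta\sqrt r/10$. For the same reason, the two quartic terms add up to at most $2q^3\delta^4r^2/10^4\le\delta^2/(10^4n)$ for each $j$.

For the quadratic terms, \eqref{eq:bessel} gives $\sum_jB_j^2\preceq\delta^2V$. Even powers of $X$ are positive semidefinite, so the sum of these terms over all $j$ is at most
\[
\delta^2\|V\|\Big[\,64\Big(4p+\frac{2pr}{k\,2^p}\Big)+\Big(8+\frac{2qr}{2^q}\Big)\Big]
\le\delta^2\|V\|\,(384p+10)\le\frac{\delta^2}{25}.
\]
The average of \eqref{eq:step} over $j$ is therefore at most
\[
\frac{\delta^2}{25\ell}+\frac{\delta^2}{10^4n}-\frac{\delta^2}{2n}\le-\frac{\delta^2}{4n}.
\]
So the best of the $2\ell$ points $x\pm\delta h_j$ gives the required decrease.

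\medskip\noindent\textbf{The algorithm.}
Start at $x^0$, and take this step as long as more than $n/2$ coordinates are live. Since $F$ starts at or below $0$ and stays at least $-1/2$, there are at most $2n/\delta^2=\mathrm{poly}(n,d)$ steps. Each takes polynomial time. At the end, at least $n/2$ coordinates are not live, and we round each of them to its sign. As $\|A_i\|\le\|V\|^{1/2}\le1/100$, rounding changes $X$ by at most $\delta n/100\le 1/100$ in norm. By \eqref{eq:invariant}, the output satisfies $\|A(x-x^0)\|\le\sqrt e+1/100<2$.
\end{proof}

\subsection{Matrix Spencer for Moderate-Rank Matrices}\label{sec:full}

The passage to a full coloring is the standard one \cite{Spe85,LM15}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at $x=0$. In round $j=0,1,\ldots$, apply Theorem~\ref{thm:partial} to the coordinates not yet in $\{\pm1\}$, starting from their current values. (If all their matrices vanish, sign them arbitrarily.) Round $j$ involves $s\le n_j:=2^{-j}n$ coordinates, so there are at most $1+\log n$ rounds.

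The matrix $V$ of round $j$ satisfies $\|V\|\le n_j$ and $\Tr V/\sqrt s\le f\sqrt{n_j}$. For $c\ge0$, the function $v\mapsto v\log(2+c/v)$ is increasing on $v>0$. Hence
\[
\|V\|\log\Big(2+\frac{\Tr V}{\sqrt s\,\|V\|}\Big)
\le n_j\log\Big(2+\frac f{\sqrt{n_j}}\Big)
\le 2^{-j}(1+j)\;n\log\Big(2+\frac f{\sqrt n}\Big).
\]
The theorem follows from the triangle inequality, since $\sum_{j\ge0}\sqrt{2^{-j}(1+j)}<\infty$.
\end{proof}

\section{Second Differences of Trace Moments}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Put $T=a+\Tr X^m$. The inequality $\ln z\le z-1$ gives
\[
\phi_{m,a}(X\pm B)-\phi_{m,a}(X)\le\frac{\Tr(X\pm B)^m-\Tr X^m}{mT}.
\]
Expand $(X\pm B)^m$ into words in $X$ and $B$, and average over the sign. Words with an odd number of $B$'s cancel.

A word with $j\ge4$ letters $B$ has trace at most $\|X\|^{m-j}\|B\|_F^j\le T\|B\|_F^j$, by Cauchy--Schwarz for the trace and because $T\ge\max(1,\|X\|^m)$. There are at most $m^j/j!$ such words. Since $m\|B\|_F\le1$, all of them together contribute at most
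\[
\frac1m\sum_{j\ge4}\frac{(m\|B\|_F)^j}{j!}\le m^3\|B\|_F^4 .
\]

It remains to treat the words with two $B$'s. Work in an eigenbasis of $X$, with eigenvalues $\lambda_i$. By cyclicity of the trace, these words contribute
\begin{equation}\label{eq:quadratic}
\frac1{2T}\sum_{u=0}^{m-2}\Tr\big(X^{m-2-u}BX^uB\big)=\frac1{2T}\sum_{i,j}D(\lambda_i,\lambda_j)\,B_{ij}^2,
\qquad D(s,t):=\sum_{u=0}^{m-2}s^{m-2-u}t^u .
\end{equation}
We claim that whenever $B_{ij}\ne0$,
\begin{equation}\label{eq:scalar}
D(\lambda_i,\lambda_j)\le4L\,(\lambda_i^m+\lambda_j^m)+4m\,2^{-m}.
\end{equation}
Call the two eigenvalues $s$ and $t$, where $|t|\le|s|$. If $|s|\le1/2$, then $D(s,t)\le m2^{2-m}$. If $|s|>1/2$, then $s^{m-2}\le4s^m$, and so
\[
D(s,t)\le4s^m\sum_{u=0}^{m-2}|t/s|^u .
\]
The last sum is always at most $m$. If $PBP=0$, then $B_{ij}\neq0$ forces $|t|\le1/4$, so $|t/s|<1/2$ and the sum is at most $2$. This proves \eqref{eq:scalar}.

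Finally, $\sum_{i,j}(\lambda_i^m+\lambda_j^m)B_{ij}^2=2\Tr(X^mB^2)$ and $T\ge a$. Substituting \eqref{eq:scalar} into \eqref{eq:quadratic} gives the first two terms of \eqref{eq:second}.
\end{proof}

\appendix
\section{Remarks on the Algorithm}\label{app}

\paragraph{Block-diagonal matrices.}
Suppose the $A_i$ share a block-diagonal structure with blocks of size at most $b$. In an eigenbasis of $X$ that respects the blocks, $PA(h)P=0$ consists of at most $b\cdot\rank P$ equations. We may then take $k=\lceil n/(4b)\rceil$. The only change is that now $p=O(\log(2+br/n))$, and the iteration gives discrepancy $O(\sqrt{n\log(2+bf/n)})$. With $f=d$ this is the bound of \cite{LRR17}, and with $b=1$ as well it is Theorem~\ref{thm:spencer}.

\paragraph{Finite precision.}
Up to an additive constant, $\phi_{m,a}(X)$ is the natural logarithm of the Schatten $m$-norm of $\diag(a^{1/m},X)$. That norm is at least $1$, so $\phi_{m,a}$ is $1$-Lipschitz in the Frobenius norm. We may therefore use the projector $P$ of any $X'$ with $\|X'-X\|_F\le\eta$. For small $\eta$, the rank bound survives because of the gap between $\sqrt e$ and $2$. We may also use any $\lfloor n/4\rfloor+1$ orthonormal vectors $h_j$ on the live coordinates with $\|PA(h_j)P\|_F\le\eta$, applying Lemma~\ref{lem:second} to $X'$ and $B_j-PB_jP$. These changes alter the estimate for a step by at most $\eta\cdot\mathrm{poly}(n,d)$, as does computing $h_j$, $x$, and $F$ to accuracy $\eta$. Each step gains $\delta^2/(4n)$, so an inverse-polynomial $\eta$ suffices.

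\end{document}
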